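# On Unlimited Sampling via a Binomial Congruence

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Unlimited Sampling Theorem of Bhandari, Krahmer and Raskar states that a bandlimited signal can be reconstructed from samples reduced modulo $2\lambda$, at a rate independent of $\lambda$. Its proof takes higher order differences and then determines the lost constants of integration one after another.

In this paper, we give a simpler proof, in which these constants are never determined. It rests on the congruence $(z-1)^p\equiv z^p-1 \pmod p$ for a prime $p$. The congruence yields a one-line inversion formula that needs no prior bound on the signal. When the amplitude is bounded by a known constant, it shows that arbitrary constants of integration are removed by one additional fold. This gives a finite procedure with the original sampling rate, difference order and noise tolerance. We also verify the original algorithm, so that the full theorem is proved.

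**Index Terms.** Bandlimited functions, binomial coefficients, integer filters, modulo, Shannon sampling theory.

## I. Introduction

A conventional analog-to-digital converter (ADC) loses the part of a signal that exceeds its range. A modulo ADC instead folds every amplitude into $[-\lambda,\lambda)$ and leaves the unfolding to an algorithm. The basic guarantee for this scheme is the Unlimited Sampling Theorem [1], [2]: for an $\Omega$-bandlimited signal, a sampling period $T\le 1/(2\Omega e)$ suffices, however large the signal is.

### A. The Unlimited Sampling Theorem and a Bottleneck in Its Proof

The argument of [1] has two parts. First, the $N$th difference of an oversampled signal is small, so it can be read off from the folded samples. Second, this difference must be inverted. The second part is the laborious one. Each summation creates an unknown constant, which is confined to a short interval and then found by rounding. An induction carries the result through the $N$ stages.

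### B. A Solution via a Prime Modulus

Let $E$ be the shift of sequences and $\Delta=E-I$. An odd prime $p$ divides $\binom pj$ for $0<j<p$. The binomial theorem therefore gives

$$
\Delta^p=E^p-I+pR_p,\qquad R_p=\sum_{j=1}^{p-1}\frac{(-1)^{j+1}}{p}\binom pj E^j, \tag{1}
$$

where $R_p$ has **integer** coefficients. Thus, modulo $p$, a difference of order $p$ is a first difference at lag $p$. The latter compares two samples directly, and no integration is needed.

### C. Contributions and Overview of Results

**C1)** From (1) we obtain an explicit inversion formula (Theorem 1). Its proof takes a few lines and uses no induction and no Bernstein inequality.

**C2)** From (1) we also obtain exact unfolding of finite blocks, with or without noise (Proposition 1). Together with a short check of the original algorithm (Proposition 2), this proves Theorems 2 and 3 of [1], which keep their numbers here.

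The main statement can be summarized as follows, with $\mathscr M_\lambda$ denoting the fold.

**Theorem (Unlimited Sampling Theorem, explicit form).** *Let $g$ be a real, finite energy, $\Omega$-bandlimited signal, let $T\le1/(2\Omega e)$, and let $y[k]=\mathscr M_\lambda(g(kT))$. Then $g$ is recovered from $y$ by sinc interpolation of*

$$
g(kT)=\lim_{\substack{p\to\infty\\ p\text{ prime}}}\ p\,\mathscr M_\lambda\Bigg(\sum_{j=1}^{p-1}\frac{(-1)^{j+1}}{p}\binom pj\,y[k+j]\Bigg).
$$

### D. Related Problems in Other Fields and Recent Work

- **Difference-Based Recovery.** The closest works are [1] and its refinement by Yan *et al.* [3]. The latter replaces Taylor's and Stirling's formulas by a mean value theorem and lowers the required rate, but keeps the stagewise estimation of the constants. Liang and Wahls [4] estimate all the constants at once, by a least-squares fit to the output of a neural network. Our Section IV-B1 is the first part of [1], with the bound of [3]. Proposition 2 reuses an estimate of [1]. The new ingredients, to our knowledge, are Theorem 1 and Proposition 1.

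- **Identifiability and Prediction.** Uniqueness holds at every rate above Nyquist [5], [6]. Romanov and Ordentlich [6] reconstruct in this range with a Chebyshev predictor, given an energy bound and a stretch of samples known to be unfolded. Such a stretch would also supply the constants of integration. Our arguments do not need one.

- **Integer Polynomials.** The congruence (1) is classical, as is the resulting periodicity of binomial coefficients modulo $p$. We recall the quotient $(1-x^p-(1-x)^p)/p$ as a device from approximation by integer polynomials; see [7], [8] for that subject. We also recall integer polynomials being used in the stability analysis of folded sampling by Romero and Shafkulovska [9].

- **Modular Arithmetic in Signal Processing.** Hogenauer's filters [10] let integrators overflow and repair the result by differencing, which is similar in spirit to Proposition 1. Multi-channel samplers combine several moduli through the Chinese remainder theorem [11]. Here there is one ADC, and the primes occur only in the decoder. Our way of combining two lags is the familiar argument for the theorem of Fine and Wilf [12].

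### E. Organization of this Paper

Section II sets up the model. Section III proves the inversion formula. Section IV treats finite recovery and noise. Section V, on which no proof depends, gives an example and an extension. Section VI concludes.

### F. Notation

$\mathsf{PW}_\Omega$ is the space of real, continuous, square-integrable functions whose Fourier transform is supported in $[-\Omega,\Omega]$. For $\mu>0$, $\mathscr M_\mu(x)$ is the number in $[-\mu,\mu)$ congruent to $x$ modulo $2\mu$. Sequences are indexed by $\mathbb Z$, and $(Ea)[k]=a[k+1]$. The anti-difference $\mathsf S$ is defined by $\Delta\mathsf Sa=a$ and $(\mathsf Sa)[0]=0$. Logarithms are to base 2.

## II. Modulo Samples and Integer Filters

### A. Mathematical Model

For $g\in\mathsf{PW}_\Omega$, write

$$
\gamma[k]=g(kT),\qquad y[k]=\mathscr M_\lambda(\gamma[k]),\qquad \varepsilon=\gamma-y .
$$

The residual $\varepsilon$ takes values in $2\lambda\mathbb Z$. For $T\le\pi/\Omega$, Shannon's formula

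$$
g(t)=\sum_{k\in\mathbb Z}\gamma[k]\operatorname{sinc}(t/T-k) \tag{2}
$$

reduces the problem to finding $\gamma$, or equivalently $\varepsilon$. With symmetric partial sums, (2) also reproduces constants.

### B. The Unfolding Rule

By the definition of the fold,

$$
x'-x\in2\mu\mathbb Z\ \text{ and }\ |x|<\mu\quad\Longrightarrow\quad \mathscr M_\mu(x')=x. \tag{3}
$$

We apply (3) to the outputs of *integer filters*, meaning polynomials in $E$ with integer coefficients, such as $\Delta^N$ and $R_p$. These filters preserve the class of $2\lambda\mathbb Z$-valued sequences, and so does $\mathsf S$.

## III. On Explicit Inversion in Unlimited Sampling

The filter $R_p$ multiplies a smooth, decaying sequence by approximately $1/p$. Since its coefficients are integers, this attenuation can be carried out *after* the signal has been folded.

**Theorem 1 (Inversion Formula).** *Let $g\in\mathsf{PW}_\Omega$ and $T\Omega<\pi/3$. For every $k$, as $p\to\infty$ through the odd primes,*

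$$
p\,\mathscr M_\lambda\big((R_py)[k]\big)\longrightarrow\gamma[k].
$$

*Proof.* We have $g(t)=\frac1{2\pi}\int_{-\Omega}^{\Omega}\widehat g(\omega)e^{\jmath\omega t}d\omega$, and $\widehat g\in L^1$ by the Cauchy–Schwarz inequality. Hence $\gamma[k+p]\to0$ by the Riemann–Lebesgue lemma. On the band, $|e^{\jmath\omega T}-1|\le2\sin(T\Omega/2)<1$, so also $(\Delta^p\gamma)[k]\to0$. By (1),

$$
p\,(R_p\gamma)[k]=\gamma[k]-\gamma[k+p]+(\Delta^p\gamma)[k]\longrightarrow\gamma[k].
$$

In particular, $|(R_p\gamma)[k]|<\lambda$ for large $p$. Since $R_p\gamma-R_py=R_p\varepsilon$ takes values in $2\lambda\mathbb Z$, rule (3) then gives $\mathscr M_\lambda((R_py)[k])=(R_p\gamma)[k]$. ∎

As $1/(2e)<\pi/3$, this proves the theorem stated in the introduction, without an additive ambiguity.

## IV. Recovery Conditions and a Reconstruction Algorithm

Theorem 1 involves a limit and assumes exact data. We now use (1) to unfold finitely many noisy samples.

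### A. Overview of the Recovery Scheme

Suppose that a positive $\beta_g\in2\lambda\mathbb Z$ with $\|g\|_\infty\le\beta_g$ is known, and put $\rho=\beta_g/\lambda\ge2$. We observe $y_\eta=y+\eta$, where $\eta$ is bounded noise, possibly zero. We compute $\Delta^N\varepsilon$, sum it $N$ times with no regard for the constants, and remove the resulting error by folding at the threshold $p\lambda$.

Throughout Section IV-B, $N\ge1$ and

$$
T\Omega\le1,\qquad 2^N\le4\rho,\qquad (T\Omega)^N\beta_g+2^N\|\eta\|_\infty<\lambda. \tag{4}
$$

The hypotheses of [1] imply (4), as we check in Section IV-C.

### B. Towards a Recovery Guarantee

#### 1) Reading Off the Higher Order Difference

Bernstein's inequality [13] states that $\|f'\|_\infty\le\Omega\|f\|_\infty$ for $f\in\mathsf{PW}_\Omega$. By the mean value theorem, the function $f(\cdot+T)-f\in\mathsf{PW}_\Omega$ is therefore bounded by $T\Omega\|f\|_\infty$. Iterating gives

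$$
\|\Delta^n\gamma\|_\infty\le(T\Omega)^n\beta_g,\qquad n\ge0. \tag{5}
$$

So $\|\Delta^N(\gamma+\eta)\|_\infty<\lambda$ by (4). Since $y_\eta=\gamma+\eta-\varepsilon$, rule (3) yields

$$
s:=\mathscr M_\lambda(\Delta^Ny_\eta)-\Delta^Ny_\eta=\Delta^N\varepsilon. \tag{6}
$$

#### 2) Recovery Without the Constants of Integration

**Proposition 1 (Prime Lag Property).** *Let $u$ be any $2\lambda\mathbb Z$-valued sequence with $\Delta^Nu=s$, for example $u=\mathsf S^Ns$. For every prime $p>2\rho$ and every $k$,*

$$
\varepsilon[k+p]-\varepsilon[k]=\mathscr M_{p\lambda}\big(u[k+p]-u[k]\big). \tag{7}
$$

*Proof.* The prime $p$ is odd, and $p>2^{N-1}\ge N$. Hence $w=u-\varepsilon$ satisfies $\Delta^pw=0$, and (1) gives

$$
w[k+p]-w[k]=-p\,(R_pw)[k]\in2p\lambda\mathbb Z .
$$

Next, $|\varepsilon[k]|\le\beta_g+\lambda$. Both $\varepsilon[k]$ and $\beta_g$ are multiples of $2\lambda$, so in fact $|\varepsilon[k]|\le\beta_g$. Thus $|\varepsilon[k+p]-\varepsilon[k]|\le2\beta_g<p\lambda$, and (3) applies with $\mu=p\lambda$. ∎

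Take two distinct primes $p,q>2\rho$. Any two integers are joined by steps $\pm p$ and $\pm q$, so (7) determines $\varepsilon-\varepsilon[0]$. This completes the recovery.

A path can be found within $\{0,\dots,p+q-1\}$. Addition of $p$ modulo $p+q$ visits every point of this set, because $p$ and $p+q$ are coprime, and each of its steps is $+p$ or $-q$. This gives the following procedure. We reserve the name Algorithm 1 for that of [1].

> **Algorithm 2: Recovery by Prime Lags**
>
> **Data:** $y_\eta$, $N$, and distinct primes $p,q>2\rho$.
>
> 1) Compute $s$ from (6) and set $u=\mathsf S^Ns$.
> 2) For $r=p,q$, set $d_r[k]=\mathscr M_{r\lambda}(u[k+r]-u[k])$.
> 3) Set $\widetilde\varepsilon[0]=0$. Along the path above, add $d_p[k]$ on a step $k\to k+p$ and subtract $d_q[k-q]$ on a step $k\to k-q$.
> 4) Extend $\widetilde\varepsilon$ by $\widetilde\varepsilon[k+p]-\widetilde\varepsilon[k]=d_p[k]$.
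> 5) Return $\widetilde\gamma=y_\eta+\widetilde\varepsilon$, and interpolate as in (2).

By Proposition 1, $\widetilde\gamma=\gamma+\eta-\varepsilon[0]$. Any block of at least $p+q$ consecutive samples is unfolded in this way using that block alone.

#### 3) The Original Algorithm

The theorems of [1] also assert that one particular choice of constants succeeds. Recovery no longer depends on this assertion, but we prove it as well.

Put $J=6\rho$ and $\langle a\rangle=\frac1J\sum_{k=1}^Ja[k]$. Algorithm 1 of [1] sets $s_{(0)}=s$ and, for $0\le n\le N-2$,

$$
s_{(n+1)}=\mathsf Ss_{(n)}+2\lambda\kappa_n,\qquad
\kappa_n=\left\lfloor\frac{(\mathsf S^2s_{(n)})[1]-(\mathsf S^2s_{(n)})[J+1]}{12\beta_g}+\frac12\right\rfloor .
$$

It returns $\widetilde\gamma=y_\eta+u$ with $u=\mathsf Ss_{(N-1)}$, up to an arbitrary constant in $2\lambda\mathbb Z$. We have indexed $\mathsf S$ so that it is a right inverse of $\Delta$, as the analysis in [1] requires. The intermediate rounding to $2\lambda\mathbb Z$ in [1] is omitted, since every iterate already takes values there.

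**Proposition 2.** *For this $u$, the sequence $u-\varepsilon$ is a constant in $2\lambda\mathbb Z$.*

*Proof.* We have $\kappa_n=\lfloor\frac12-\langle\mathsf Ss_{(n)}\rangle/(2\lambda)\rfloor$, so each pass moves the mean into $(-\lambda,\lambda]$. As $\Delta^nu=s_{(N-n)}$, this says that $|\langle\Delta^nu\rangle|\le\lambda$ for $1\le n<N$. For the same $n$, telescoping and $\varepsilon=\gamma-y$ give, by (4) and (5),

$$
|\langle\Delta^n\varepsilon\rangle|\le\frac2J\|\Delta^{n-1}\varepsilon\|_\infty\le\frac2J\big(\beta_g+2^{N-2}\lambda\big)\le\frac{2\lambda}3 .
$$

Let $n\ge0$ be least such that $\Delta^n(u-\varepsilon)$ is constant. Then $n<N$, because $\Delta^N(u-\varepsilon)=0$. If $n\ge1$, this constant is a nonzero multiple of $2\lambda$. But it equals its own mean, whose modulus is at most $5\lambda/3$. Hence $n=0$. ∎

### C. The Sampling Theorems

**Theorem 2 (Unlimited Sampling Theorem).** *Let $g\in\mathsf{PW}_\Omega$ and $T\le1/(2\Omega e)$. Then $g$ can be recovered from $y$. If $\|g\|_\infty\le\beta_g$ for a known positive $\beta_g\in2\lambda\mathbb Z$, and*

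$$
N=\left\lceil\frac{\log\lambda-\log\beta_g}{\log(T\Omega e)}\right\rceil,
$$

*then $(T\Omega e)^N\|g\|_\infty\le\lambda$, and Algorithms 1 and 2 both return $g$ up to an additive multiple of $2\lambda$.*

In [1], the inequality $(T\Omega e)^N\|g\|_\infty\le\lambda$ is printed as strict. It is strict except when $\|g\|_\infty=\beta_g$ and the quotient defining $N$ is an integer, in which case equality holds. We prove the theorem together with its noisy version.

**Theorem 3 (Unlimited Sampling Theorem with Noise).** *Let $g$ and $\beta_g$ be as above, let $\alpha$ be a positive integer, and suppose that*

$$
T\le\frac1{2^\alpha\Omega e},\qquad\|\eta\|_\infty\le\frac\lambda4(2\rho)^{-1/\alpha},\qquad N=\left\lceil\frac{\log\lambda-\log\beta_g-1}{\log(T\Omega e)}\right\rceil .
$$

*Then Algorithms 1 and 2 both return $\widetilde\gamma=\gamma+\eta+2m\lambda$ for some $m\in\mathbb Z$.*

*Proof of Theorems 2 and 3.* The first claim of Theorem 2 is Theorem 1. For the rest, Propositions 1 and 2 and formula (2) leave only (4) to be checked. In both theorems, $T\Omega\le1$ and $N\ge1$.

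In Theorem 2, we have $\eta=0$, and the choice of $N$ gives

$$(T\Omega)^N\beta_g<(T\Omega e)^N\beta_g\le\lambda,\qquad 2^N<2\rho .$$

In Theorem 3, it gives

$$(T\Omega)^N\beta_g<\lambda/2,\qquad 2^N<2(2\rho)^{1/\alpha}\le4\rho ,$$

and hence $2^N\|\eta\|_\infty\le\lambda/2$. So (4) holds in both cases. ∎

## V. An Example and an Extension

### A. Illustrating the Prime Lag Property

Take $2\lambda=1$, $\beta_g=1$ and $N=3$. The table shows a residual and the sequence $u=\mathsf S^3\Delta^3\varepsilon$, which drifts away from it quadratically.

| $k$ | 0 | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 |
|---|---|---|---|---|---|---|---|---|---|
| $\varepsilon[k]$ | 1 | 0 | 0 | −1 | −1 | −1 | 0 | 0 | 1 |
| $u[k]$ | 0 | 0 | 0 | −2 | −4 | −7 | −10 | −15 | −20 |

The lag-5 differences of $u$ are $-7,-10,-15,-18$. Their centered residues modulo 5 are $-2,0,0,2$, which are the lag-5 differences of $\varepsilon$.

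### B. Exploring the Range of the Inversion Formula

The proof of Theorem 1 is not tied to the polynomial $z-1$. Let $F\in\mathbb Z[z]$ satisfy $F(0)\ne0$ and $|F|<1$ on the arc $\{e^{\jmath\theta}:|\theta|\le T\Omega\}$. By the multinomial theorem and Fermat's little theorem, $Q_p=(F(E)^p-F(E^p))/p$ is an integer filter. As before, $(F(E)^p\gamma)[k]\to0$, while $(F(E^p)\gamma)[k]\to F(0)\gamma[k]$. Hence

$$
p\,\mathscr M_\lambda\big((Q_py)[k]\big)\longrightarrow-F(0)\,\gamma[k].
$$

Fekete's theorem [8] states that if a compact subset of $\mathbb C$ is symmetric about the real axis and has logarithmic capacity below 1, then some nonzero integer polynomial has modulus below 1 on it. For $T\Omega<\pi$, our arc has capacity $\sin(T\Omega/2)<1$ [14]. Removing factors of $z$ makes $F(0)\neq0$. Thus an inversion formula exists at every rate above Nyquist, which is the range reached in [6].

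## VI. Conclusion

### A. Summary of Results

The Unlimited Sampling Theorem follows from the divisibility of $\binom pj$ by $p$. Applied to the signal, this fact gives an inversion formula. Applied to the error made by summing with arbitrary constants, it gives exact recovery from finite blocks under the noise model of [1]. In neither case is a constant of integration estimated.

### B. Future Directions

- **Shorter Filters.** The coefficients of $R_p$ grow exponentially with $p$, so Theorem 1 is a statement about exact data. Integer filters with similar attenuation and smaller coefficients would be of interest.

- **Outliers.** A third prime makes the lag differences in (7) redundant. We do not know whether this redundancy can be used to correct isolated large errors in the samples.
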